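\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\xcpt}{\smallsetminus}
\newcommand{\spn}{\operatorname{\textsl{span}}}
\newcommand{\Span}{\operatorname{\textsl{Span}}}

\begin{document}

\title{A short proof that a biased Toom rule increases thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R^+$ consist of two steps of Toom's north-east-self voting rule
followed by one step of inflation. G\'acs proved that $R^+$ increases
the thickness of every connected set, a measure of how hard it is to
cut the set into two large parts. We give a short proof of this
theorem, with the same constants. K\H{o}nig's matching theorem takes
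the place of the algorithm and case analysis at the core of the
original proof, and the auxiliary notion of thickness used there is
no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toom's rule}

Give each site of the lattice $\bZ^2$ a state 0 or 1, and identify
such a configuration with the set of its sites in state 1. Under
Toom's rule $R$, all sites simultaneously adopt the majority of three
states: their own, and those of the sites just north and just east of
them. Both constant configurations are stable under this rule in the
presence of small noise \cite{Toom80}. This stability underlies the
reliable three-dimensional array of G\'acs and Reif \cite{GacsReif88}.

\subsection{Consensus and thickness}

On a torus, the rule $R$ need not lead to a constant configuration.
Consensus can be forced by a slight bias towards the 1's
\cite{Gacs89,Gacs90}. The biased rule $R^+$ applies $R$ twice and then
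inflates the set of 1's, by letting each of its points spread one step
north and one step east.

To understand how fast consensus is reached when failures occur, one
would like to know that components, once joined, are hard to split
again. For this purpose G\'acs \cite{Gacs90} introduced the
\emph{thickness} of a set, and proved that each application of $R^+$
increases it by at least 1. This is Theorem~\ref{t:main} below. We know
of no proof of it other than the original one.

\subsection{The earlier proof and the present one}

The proof in \cite{Gacs90} starts from a cut of $R^+(S)$ and pulls it
back, one step at a time, to a smaller cut of $S$. It meets two
difficulties. First, a point of the cutting set must be saved at the
inflation step. This is done in Section~6 of that paper by an
algorithm governed by five conditions, whose success takes three
lemmas to establish. Second, the sides of the cut may shrink on the
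way back. To control this, the paper introduces a two-parameter
thickness defined by connected cuts, compares it with the original
one, and decomposes the sides into components again at each step.

We keep the plan of pulling back a cut, but remove both difficulties.
The new cutting set is simply a smallest set meeting all edges of a
certain bipartite graph. By K\H{o}nig's theorem its size is that of a
matching, and the disjointness of the edges of a matching shows in a
few lines that a point is saved. Moreover, a point is saved in
\emph{every component} of the old cutting set. These points pay for
all the shrinking of the sides, whether or not the sides are
connected. So sizes need to be estimated only once, at the end.

Several ingredients come from \cite{Gacs90}: the preservation of
connectedness (Fact~\ref{f:conn}), the merging of triangles
(Lemma~\ref{l:merge}), and the choice of one point in each tile of the
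cutting set (Section~\ref{s:R}). The walk in Section~\ref{s:Q} is a
descendant of the ``forward choices'' of that paper. Everything we use
is proved below, except for the following classical result.

\begin{theorem}[K\H{o}nig \cite{Konig31}; see also \cite{Rizzi00}]
\label{t:Konig}
Every finite bipartite graph has a set $M$ of pairwise disjoint edges
and a set of $|M|$ vertices that meets all of its edges.
\end{theorem}

\section{Geometrical definitions}

\subsection{Tiles}

We write $A\pm B=\{\,a\pm b: a\in A,\ b\in B\,\}$. Let
\[
   T=\{(0,0),\ (1,0),\ (0,1)\}.
\]
The set $Q(p)=p+T$ is the \emph{tile} with \emph{center} $p$.
Inflation, Toom's rule and the biased rule are given by
\[
   Q(S)=S+T,\qquad R(S)=\{\,p: |S\cap Q(p)|\ge 2\,\},\qquad
   R^+=Q\circ R^2 .
\]
Two sites are \emph{neighbors} if their difference is $u-v$ for some
distinct $u,v\in T$. Edges, paths and components refer to the
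resulting graph $\G$, and the empty set counts as connected. The six
vectors $u-v$ are all different. Hence each edge lies in exactly one
tile. Also, two different tiles intersect just when their centers are
neighbors, and then they share exactly one point.

\begin{fact}\label{f:conn}
If $S$ is connected then so are $Q(S)$ and $R(S)$.
\end{fact}

\begin{proof}
The claim for $Q(S)$ holds because tiles are connected and tiles with
neighboring centers intersect. Given $a,b\in R(S)$, take a walk in $S$
whose first edge lies in $Q(a)$ and whose last edge lies in $Q(b)$.
The tiles containing its edges have their centers in $R(S)$, and
consecutive ones intersect. So these centers connect $a$ to $b$.
\end{proof}

\subsection{Triangles}

Let $L_1(x,y)=-x$, $L_2(x,y)=-y$ and $L_3(x,y)=x+y$. A \emph{triangle}
is a set
\[
   L(a_1,a_2,a_3)=\{\,p: L_i(p)\le a_i \text{ for } i=1,2,3\,\}
\]
whose \emph{span} $a_1+a_2+a_3$ is nonnegative. A single point is a
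triangle of span 0. Let us say that a triangle $J$ has \emph{cost}
$\spn(J)+6$, and let $\Span(E)$ be the least total cost of a family of
triangles covering the set $E\subset\bZ^2$. (It is $\infty$ for
infinite $E$. The minimum exists since the $a_i$ can be taken to be
integers.) This is the function $\Span$ of \cite{Gacs90}. There, each
$a_i$ is increased by 2 before the spans are added up, which accounts
for our term 6.

\begin{lemma}\label{l:merge}
If a point of a triangle $I$ is a neighbor of a point of a triangle
$J$, then $I\cup J$ lies in a triangle of span at most
$\spn(I)+\spn(J)+1$.
\end{lemma}

\begin{proof}
Let $p\in I=L(a_1,a_2,a_3)$ and $q\in J=L(b_1,b_2,b_3)$ be neighbors.
The numbers $L_i(p)$ add up to 0, and the differences $L_i(q)-L_i(p)$
are $-1,0,1$ in some order. Therefore
$\sum_i\min(a_i,b_i)\ge\sum_i\min(L_i(p),L_i(q))=-1$. So the triangle
with parameters $\max(a_i,b_i)=a_i+b_i-\min(a_i,b_i)$ will do.
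\end{proof}

The next lemma is the only estimate of $\Span$ that we need. It
involves the set
\[
   K=T-T-T,
\]
which has one term for each step of $R^+$. Since $T\subset L(0,0,1)$
and $-T\subset L(1,1,0)$, we have $K\subset L(2,2,1)$. Thus for every
triangle $J$, the set $J+K$ lies in a triangle $J^*$ of span
$\spn(J)+5$.

\begin{lemma}\label{l:absorb}
Suppose that $X\subset (Y+K)\cup Z$, where $Z$ is a finite subset of
$X$ meeting every component of $X$. Then
\[
   \Span(X)\le\Span(Y)+6|Z|.
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is finite. Let $\cJ$ be a cheapest cover of $Y$.
We grow a cover of $X$, starting with the points of $Z$ as triangles,
at a cost of $6|Z|$.

As long as $X$ is not covered, some path in $X$ leads from $Z$ to an
uncovered point. So one of our triangles, say $I$, contains a neighbor
of an uncovered point $q\in X$. As $q\notin Z$, we have $q\in J^*$ for
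some $J\in\cJ$. Use Lemma~\ref{l:merge} to replace $I$ by a triangle
containing $I\cup J^*$. Our cost rises by at most
$\spn(J^*)+1=\spn(J)+6$, which is the cost of $J$. From now on $J^*$ is
covered, so no $J$ is used twice. Hence the process ends, and the total
rise is at most $\Span(Y)$.
\end{proof}

\section{The main result}

\subsection{Cuts and thickness}

We recall the definitions of \cite{Gacs90}. A \emph{cut} of a connected
set $S\subset\bZ^2$ is a triple $(C,A_1,A_2)$ of disjoint subsets of
$S$ such that $C$ meets all paths in $S$ between $A_1$ and $A_2$. The
\emph{$\alpha$-thickness} $\Theta(S,\alpha)$ is the least size of a
finite $C$ occurring in a cut with
\[
   \Span(A_j\cup C)>\alpha|C| \quad\text{for } j=1,2.
\]
It is $\infty$ if there is no such cut, and we put $\infty+1=\infty$.

\begin{theorem}[Main theorem]\label{t:main}
For every connected set $S\subset\bZ^2$, finite or infinite,
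\[
   \Theta(R^+(S),6)\ge\Theta(S,6)+1 .
\]
The same holds with any $\alpha\ge6$ in place of $6$.
\end{theorem}

\subsection{Separations}

It is convenient to put cuts into a form customary in graph theory. A
\emph{separation} of $S$ is a pair $(X_1,X_2)$ with union $S$ such that
$C=X_1\cap X_2$ is finite and every edge from $X_1$ to $X_2$ has an end
in $C$. We call $X_1,X_2$ its \emph{sides} and $C$ its \emph{cutting
set}.

A separation gives the cut $(C,X_1\xcpt C,X_2\xcpt C)$. Conversely,
given a cut $(C,A_1,A_2)$ with $C$ finite, let $B$ be the union of the
components of $S\xcpt C$ that meet $A_1$. Then $(B\cup C,\,S\xcpt B)$
is a separation with cutting set $C$, whose sides contain $A_1\cup C$
and $A_2\cup C$ respectively. So $\Theta(S,\alpha)$ is the least value
of $|C|$ over all separations of $S$ in which both sides have
$\Span(X_j)>\alpha|C|$.

Our separations will be built as follows. Give each point of $S$ the
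color 1 or 2, and call an edge in $S$ \emph{mixed} if its ends have
different colors. If a finite set $C'\subset S$ meets all mixed edges,
then the sets
\begin{equation}\label{e:sides}
   Y_j=C'\cup\{\,p\in S: p \text{ has color } j\,\}\qquad (j=1,2)
\end{equation}
form a separation of $S$ with cutting set $C'$.

\subsection{Proof of the main theorem}

The following two theorems, proved in Sections~\ref{s:R} and~\ref{s:Q},
pull back a separation through $R$ and through $Q$. They hold for an
arbitrary set $S\subset\bZ^2$.

\begin{theorem}\label{t:R}
Let $(X_1,X_2)$ be a separation of $R(S)$ with cutting set $C$. Then
$S$ has a separation $(Y_1,Y_2)$ with cutting set $C'$ such that
\[
   |C'|\le|C|,\qquad X_j\subset Y_j-T\quad (j=1,2).
\]
\end{theorem}

\begin{theorem}\label{t:Q}
Let $(X_1,X_2)$ be a separation of $Q(S)$ with cutting set $C$. Then
there are a set $Z\subset C$ meeting every component of $C$, and a
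separation $(Y_1,Y_2)$ of $S$ with cutting set $C'$, such that
\[
   |C'|=|C|-|Z|,\qquad X_j\subset (Y_j+T)\cup Z\quad (j=1,2).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\alpha\ge6$. The set $R^+(S)$ is connected by Fact~\ref{f:conn},
and we may assume that $k=\Theta(R^+(S),\alpha)$ is finite. Take a
separation $(X_1,X_2)$ of $R^+(S)$ with cutting set $C$ such that
$|C|=k$ and $\Span(X_j)>\alpha k$ for $j=1,2$. Apply Theorem~\ref{t:Q}
to $R^2(S)$, and then apply Theorem~\ref{t:R} twice. We obtain a set
$Z\subset C$ meeting every component of $C$, and a separation
$(Y_1,Y_2)$ of $S$ with cutting set $C'$, such that
\[
   |C'|\le k-|Z|,\qquad X_j\subset(Y_j+K)\cup Z .
\]
Both sides $X_j$ are nonempty, so each point of $X_j$ is joined to the
other side by a path in $R^+(S)$. This path reaches $C$ without leaving
$X_j$, and from there we can go on within $C$ to $Z$. Hence $Z$ meets
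every component of $X_j$, and in particular $Z\ne\emptyset$.
Lemma~\ref{l:absorb} gives
\[
   \Span(Y_j)\ge\Span(X_j)-6|Z|>\alpha(k-|Z|)\ge\alpha|C'|
   \qquad (j=1,2).
\]
Therefore $\Theta(S,\alpha)\le|C'|\le k-1$.
\end{proof}

\section{The effect of Toom's rule on separations}\label{s:R}

\begin{proof}[Proof of Theorem~\ref{t:R}]
A point of $X_1\xcpt C$ and a point of $X_2\xcpt C$ are neither equal
nor neighbors, so their tiles are disjoint. We can therefore color $S$
in such a way that all of $S\cap Q(p)$ has color $j$ whenever
$p\in X_j\xcpt C$.

For $c\in C$, the set $S\cap Q(c)$ has two or three points. Choose one
of them, $c'$, so that the rest are of one color, and let
$C'=\{\,c':c\in C\,\}$. A mixed edge lies in a tile $Q(c)$ with
$c\in R(S)$. The coloring forces $c\in C$, and then the edge contains
$c'$. Thus \eqref{e:sides} defines a separation. For every $p\in X_j$
the tile $Q(p)$ contains a point of color $j$ or a point of $C'$. This
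says that $X_j\subset Y_j-T$.
\end{proof}

\section{The effect of inflation on separations}\label{s:Q}

\begin{proof}[Proof of Theorem~\ref{t:Q}]
The points of a tile are pairwise neighbors, so for each $p\in S$ the
tile $Q(p)$ lies within one of the sides. Give $p$ a color $j$ for
which $Q(p)\subset X_j$. If $\{p,q\}$ is a mixed edge, then the common
point of $Q(p)$ and $Q(q)$ belongs to $C$. Let us call it the
\emph{contact} of the edge. An edge with contact $c$ consists of two of
the three points of $c-T$. Hence there are only finitely many mixed
edges, and disjoint ones have different contacts.

The mixed edges form a bipartite graph. By Theorem~\ref{t:Konig} there
are a set $M$ of disjoint mixed edges and a set $C'\subset S$ of size
$|M|$ that meets all mixed edges. Define $Y_1,Y_2$ by \eqref{e:sides},
and let $Z$ consist of the points of $C$ that are not contacts of edges
of $M$. Then $|C'|=|M|=|C|-|Z|$. A point of $X_j\xcpt C$ lies in some
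tile $Q(p)$ with $p\in S$, and this $p$ must have color $j$. A contact
lies in tiles with centers of both colors. Hence
$X_j\subset(Y_j+T)\cup Z$.

It remains to show that from any $c\in C\xcpt Z$ we can walk within $C$
to $Z$. Write $T=\{t,u,v\}$ so that the edge of $M$ with contact $c$ is
$\{c-u,\,c-v\}$. Thus this edge omits $c-t$, and we call $t$ the
\emph{type} of $c$. The points
\[
   c-u+t\in Q(c-u),\qquad c-v+t\in Q(c-v)
\]
are neighbors, and since the edge is mixed, one is in $X_1$ and the
other in $X_2$. So one of them, call it $d$, belongs to $C$. It is a
neighbor of $c$, and $d-t$ is an end of the edge of $M$ with contact
$c$. If $d\notin Z$, then the edge of $M$ with contact $d$ is disjoint
from that edge, so it omits $d-t$. In other words, $d$ also has type
$t$.

Repeating the argument, we walk within $C$ by steps $t-u$ or $t-v$ for
as long as we have not met $Z$. These two vectors are linearly
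independent, so no point is visited twice. Since $C$ is finite, the
walk arrives at $Z$.
\end{proof}

\section{Conclusion}

We end with two remarks on the scope of the theorem.

The connectedness of $S$ is part of the definition of a cut in
\cite{Gacs90}, and it cannot just be dropped. Two large triangles far
apart would have thickness 0 both before and after an application of
$R^+$. Our proof needs only that $R^+(S)$ is connected.

The proof also works on the torus $\bZ_n^2$ with $n\ge3$, if $\Span$ is
defined by covering with images of plane triangles. The six vectors
$u-v$ remain different, and Lemma~\ref{l:merge} holds by lifting to the
plane. Only the end of Section~\ref{s:Q} needs attention. There, the
steps $t-u$ and $t-v$ both decrease the same function $L_i$ by 1, so
any $n$ consecutive points of the walk are different. Hence
Theorem~\ref{t:Q} holds whenever $|C|<n$. This covers the case needed
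for the main theorem: the image of $L(0,0,2n-2)$ is the whole torus, so
$6|C|<\Span(X_j)\le 2n+4$.

\medskip
\noindent\emph{Key words:} Cellular automata, Toom's rule, thickness,
bipartite matching.

\end{document}
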